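# Covariant completion of general second order multi-scalar theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in $D\ge3$ dimensions every Poincaré invariant, variational, second order system for $N$ scalars can be coupled to gravity with second order equations, locally in the space of scalar gradients. We make no ansatz and assume no regularity at vanishing gradient. The completion is unique up to explicit multi-field Fab Four and Lovelock terms, and it is single valued if and only if a monodromy with values in these terms vanishes. We give four dimensional theories with no single valued completion, and with no shift symmetric one.

## I. INTRODUCTION

Models of inflation and dark energy often couple several scalars to gravity through derivative interactions. Second order field equations are the simplest way to keep such models free of Ostrogradski ghosts. For one scalar in four dimensions, Horndeski found all theories of this kind [1]. They were later recovered by starting in flat space and adding curvature counter terms [2–4].

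Padilla and Sivanesan applied the second method to several scalars [5]. They covariantised the multi-galileons and a larger family, which they conjectured to be the most general. That family misses the multi-field DBI galileons [6] and the flat space terms of Allys [7]. These terms were covariantised by Akama and Kobayashi [8], and in any dimension by Aoki, Manita and Mukohyama [9], whose work is closest to ours. Each construction treats a prescribed family, with counter terms found by integrating in the kinetic matrix. Direct approaches to the covariant problem have concentrated on two scalars in four dimensions [10–12]. None of these works decides whether an arbitrary flat theory can be covariantised, or in how many ways. We answer both questions.

Let the fields $\phi^I$ take values in an open set $B\subset\mathbb R^N$, star shaped about the origin. Let their gradients $p^I_a=\nabla_a\phi^I$ range over a connected open set $P$ invariant under $G=SO_0(1,D-1)$. The set $P$ need not contain $p=0$, as is natural for superfluids and solids. Write $H^I_{ab}=\nabla_a\nabla_b\phi^I$, and $R$ for the Riemann tensor.

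A *flat theory* is a set of smooth Lorentz invariant expressions $E_I(\phi,p,H)$ obeying the Helmholtz conditions. These say that $E_I$ comes locally from a Lagrangian [13], which may have any order and need only be invariant up to a total derivative. A *covariant theory* is a set of smooth tensors $E_I,E^{ab}$, functions of $(\phi,p,H,R)$, obeying the Helmholtz conditions for all fields together with the Bianchi identity

$$2\nabla_aE^{ab}=E_I\nabla^b\phi^I. \tag{1}$$

It *completes* the flat theory $E_I|_{R=0}$. We call it *multivalued* if it is defined on the universal cover $\tilde P$ and is covariant under the Lie algebra $\mathfrak g$ of $G$. Each branch is then an ordinary covariant theory near a given configuration.

To state the result, set $X^{IJ}=\frac12p^I\cdot p^J$ and $Q^{IJ}_{ab}=p^I_{(a}p^J_{b)}$, and define

$$\langle A_1\cdots A_m\rangle=\delta^{a_1\dots a_m}_{b_1\dots b_m}(A_1)^{b_1}_{a_1}\cdots(A_m)^{b_m}_{a_m}. \tag{2}$$

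A factor $R$ fills two slots and stands for $\frac14R^{bb'}{}_{aa'}$. For arbitrary functions $c(\phi)$, symmetric in the indices $K$, let

$$L_{jnr}=\sum_{s=0}^{\lfloor n/2\rfloor}\frac{(-1)^s\,c_{K_1\dots K_n;I_1J_1\dots I_rJ_r}}{s!\,(n-2s)!\,(j+s)!}\;X^{K_1K_2}\cdots X^{K_{2s-1}K_{2s}}\big\langle Q^{I_1J_1}\cdots Q^{I_rJ_r}H^{K_{2s+1}}\cdots H^{K_n}R^{j+s}\big\rangle , \tag{3}$$

where $2j+n+r\le D$. Let $\mathcal K$ be the space of field equations generated by a cosmological constant and the $L_{jnr}$ with $j\ge1$.

**Theorem.** *Let $D\ge3$ and $N\ge1$.*

1. *Every flat theory has a completion, possibly multivalued.*
2. *The completions of a given flat theory are obtained from any one of them by adding the elements of $\mathcal K$.*
3. *Continuation around loops defines a homomorphism $\mu:\pi_1(P)\to\mathcal K$ that depends only on the flat theory. A single valued completion exists if and only if $\mu=0$. Loops lying in a Lorentz orbit have $\mu=0$.*

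The covariant multi-galileons of [5] are the terms $L_{0n0}$ with $c$ linear in $\phi$. Terms of the shape (3) also occur in [9]. The content of part 2 is that those with $j\geq1$ exhaust the ambiguity.

In section II we solve the recursion for the counter terms in general, and in section III we prove the theorem. Section IV shows that $\mu$ can be non-zero, and that the assumptions on $B$ and $D$ cannot be dropped. The order counting is postponed to the appendix.

## II. MULTI-SCALAR LAGRANGIANS AND COVARIANTIZATION

Our notation is collected in the following table.

| Notation | Description |
|---|---|
| $I,J,K,L$ | Field indices |
| $k,l,\zeta\in V$ | Covectors |
| $k\odot l$, $k^2=k\odot k$ | Symmetrised tensor product, with weight one |
| $k\cdot\partial_I$ | $k_a\,\partial/\partial p^I_a$ |
| $S_\lambda$ | Irreducible $GL$ module with row lengths $\lambda$ |
| $\chi^I,\xi^I$ and $h_{ab}$ | Variations of the scalars and of the metric |

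Let $\mathcal A=\bigoplus_m\mathcal A_m$ be the commutative algebra generated by symmetric two-tensors, subject to

$$k^2\,(k\odot l)=0. \tag{4}$$

This is the Kulkarni–Nomizu algebra, and $\mathcal A_2$ is the space of curvature tensors, with

$$(AB)_{abcd}=A_{ac}B_{bd}+A_{bd}B_{ac}-A_{ad}B_{bc}-A_{bc}B_{ad}.$$

An element $T$ of the dual space $Y_m=\mathcal A_m^*$ is fixed by the polynomial $T(k_1^2\cdots k_m^2)$. This polynomial is quadratic in each $k_i$ and invariant under $k_i\to k_i+tk_{i'}$, so it is a quadratic form in $k_1\wedge\dots\wedge k_m$. Thus $Y_m\cong S_{(2^m)}V^*$, and $Y_m=0$ for $m>D$. The bracket (2) is one element of $Y_m$.

We call an expression *determinantal* if it has the form

$$F=\sum_{n,j}\frac1{n!\,j!}\,T^{(j)}_{K_1\dots K_n}\big(H^{K_1}\cdots H^{K_n}R^j\big). \tag{5}$$

Here the coefficients are functions of $(\phi,p)$ with values in $Y_{n+2j}$, symmetric in the $K$'s. They are uniquely determined by $F$ and are otherwise unrestricted. The next two lemmas are proved in the appendix.

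**Lemma 1.** *A covariant determinantal Lagrangian has second order equations for all fields if and only if, for all $k\in V$ and $y\in\mathcal A$ of the appropriate degree,*

$$k\cdot\partial_J\,T^{(j)}_{IK\dots}(k^2y)=k\cdot\partial_I\,T^{(j)}_{JK\dots}(k^2y), \tag{6}$$

$$k\cdot\partial_I\,T^{(j+1)}_{K\dots}(k^2y)=-(k\cdot p^L)\,T^{(j)}_{ILK\dots}(k^2y). \tag{7}$$

*In flat space the condition is (6) with $j=0$.*

**Lemma 2.** *In a covariant theory, $E_I$ is determinantal, and so is $h_{ab}E^{ab}$, with $h$ as one more factor. The coefficients of each $E_I$ obey (6) and (7). In a flat theory $E_I$ is determinantal and obeys (6).*

The recursion (7) is an overdetermined system of the form

$$k\cdot\partial_I\,T(k^2y)=k_aS^a_I(k^2y),\qquad T,\ S_I^a\in Y_m,\quad m\ge2. \tag{8}$$

Its left side is the first Bernstein–Gelfand–Gelfand (BGG) operator on a Grassmannian, written in the affine chart with coordinates $p^I_a$. The BGG complex is a fine resolution of a constant sheaf [14], with terms given by Kostant's theorem [15]. In appendix C we check that this yields the following statement.

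**BGG lemma.** *On a simply connected domain, (8) has a solution if and only if*

$$k\cdot\partial_J\big[l_aS^a_I(k^2l^2y)\big]=l\cdot\partial_I\big[k_aS^a_J(k^2l^2y)\big] \tag{9}$$

*for all $k,l,y$. A solution is obtained linearly from $S$ by differential operators and a line integral, so it depends smoothly on parameters. The homogeneous solutions form a finite dimensional space $\mathcal W_m$ of polynomials in $p$. Its Lorentz invariant elements are the sums of*

$$T(y)=c_{I_1J_1\dots I_rJ_r}\big\langle Q^{I_1J_1}\cdots Q^{I_rJ_r}\,y\big\rangle . \tag{10}$$

The key observation is that, for our recursion, (9) follows from Lorentz invariance. Suppose that $T=T^{(j)}$ is $\mathfrak g$-covariant and obeys (6). Put $S^a_I=-p^{La}T_{IL}$, suppressing the indices $K$, and let $z=k^2l^2y$. By (6), the left side of (9) is

$$-(k\cdot l)\,T_{IJ}(z)-(l\cdot p^L)\,k\cdot\partial_LT_{IJ}(z).$$

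The right side is the same with $k$ and $l$ exchanged. Hence (9) becomes

$$\big[(l\cdot p^L)\,k\cdot\partial_L-(k\cdot p^L)\,l\cdot\partial_L\big]\,T_{IJ}(z)=0. \tag{11}$$

The operator in brackets generates the Lorentz rotation in the plane of $k$ and $l$. By covariance we may let it act on $z$ instead of $p$. It suffices to take $z=k^2l^2k_3^2\cdots k_m^2$. The rotation preserves $k\wedge l$ and moves each $k_i$ by a combination of $k$ and $l$. It therefore fixes $z$, and (11) holds.

So (7) has a solution $T^{(j+1)}$ on $B\times\tilde P$. Its variation under $\mathfrak g$ solves the homogeneous system, and so defines a cocycle $\mathfrak g\to\mathcal W_m$ for each $\phi$. For $D\ge3$ the algebra $\mathfrak g$ is semisimple. Whitehead's lemma then lets us subtract an element of $\mathcal W_m$ to make $T^{(j+1)}$ covariant. Every step is linear, so the symmetry in the $K$'s is kept. Finally, $T^{(j+1)}$ obeys (6), because the right side of (7) is totally symmetric in its free field indices. Induction on $j$ gives the following result.

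**Proposition.** *For $D\geq3$, any Lorentz invariant determinantal Lagrangian with second order equations in flat space extends, by finitely many curvature counter terms, to a covariant Lagrangian on $B\times\tilde P$ with second order equations.*

If the lowest non-zero coefficient is of the form (10), the recursion can be solved by inspection. That coefficient is annihilated by the left side of (8), and $k\cdot\partial_I(c_{KL}X^{KL})=(k\cdot p^L)c_{IL}$ for symmetric $c$. The coefficient $s$ steps higher is therefore its contraction with $(-X)^s/s!$. This gives (3), so every $L_{jnr}$ has second order equations.

## III. MULTI-SCALAR HORNDESKI FROM FLAT SPACE

A general flat theory does not come with a determinantal Lagrangian, but by Lemma 2 its equations are determinantal. We shall covariantise the equations and then restore the Helmholtz conditions. We work on $\tilde P$ throughout, and all variational identities are local.

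**Lemma 3.** *If the scalar equations of a covariant theory vanish at $R=0$, they are polynomial in $p$.*

Indeed, their coefficients obey (7) with $T^{(0)}=0$. If $T^{(j)}$ is polynomial, all sufficiently high $p$-derivatives of $T^{(j+1)}$ lie in $\mathcal W_m$. Hence $T^{(j+1)}$ is polynomial, with a degree bound independent of $\phi$.

### A. The scalar equations

Apply the Proposition to each flat expression $E_I$, obtaining $\hat E_I$, and set

$$\hat\Delta(\chi)=\int\sqrt{-g}\,\chi^I\hat E_I .$$

Regard $\chi^I$ as $N$ further scalars. The coefficients contain no derivatives of $\chi$, so they obey (6) and (7) for all $2N$ fields. Thus $\hat\Delta$ has second order equations for $\chi$, $\phi$ and $g$.

The failure of the scalar Helmholtz conditions is measured by

$$\Omega(\chi,\xi)=\delta_\chi\hat\Delta(\xi)-\delta_\xi\hat\Delta(\chi)=\int\sqrt{-g}\,\xi^I\,\Omega_I(\chi).$$

Linearising a second order equation gives a second order equation. So $\Omega$ is a covariant action for $(\phi,\chi,\xi,g)$ with second order equations. It vanishes for flat metrics, since the flat theory is variational. By Lemma 3, $\Omega_I$ is polynomial in $p$.

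Hence $\Omega$ extends to all gradients, including $p=0$, even if the original theory does not. The extension is still a closed two-form on the space of scalar fields, with second order metric variation, because these properties are polynomial identities. Since $B$ is star shaped, we can now use the homotopy formula:

$$\Delta(\chi)=\hat\Delta(\chi)-\int_0^1t\,\Omega_{t\phi}(\phi,\chi)\,dt\equiv\int\sqrt{-g}\,\chi^IE_I. \tag{12}$$

The subscript means that $\Omega$ is evaluated at the configuration $t\phi$. The correction is covariant and second order, and it vanishes at $R=0$. Its exterior derivative is $\Omega$, so

$$\delta_\xi\Delta(\chi)=\delta_\chi\Delta(\xi). \tag{13}$$

The metric variation of $\Delta(\chi)$ is second order by construction. Its $\phi$ variation is second order by (13).

### B. The metric equation

Write

$$\delta_h\Delta(\chi)=\int\sqrt{-g}\,h_{ab}M^{ab}(\chi).$$

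The tensor $M^{ab}$ is linear in $(\chi,\nabla\chi,\nabla\nabla\chi)$. It is therefore a one-form on the simply connected space with coordinates $(\phi,p,H)$. Varying (13) with respect to the metric gives $\delta_\xi M^{ab}(\chi)=\delta_\chi M^{ab}(\xi)$, so this one-form is closed.

By Lemma 2, applied to the action $\Delta(\chi)$, it depends on $(h,R)$ only through the products $hR^j$. It thus takes values in the finite dimensional module $\bigoplus_jY_{2j+1}$. It has a primitive $E^{ab}$ with values in the same module, which Whitehead's lemma again lets us choose covariant. This primitive is determinantal, because its $H$-derivatives are coefficients of $M^{ab}$. By construction,

$$\delta_\chi\int\sqrt{-g}\,h_{ab}E^{ab}=\delta_h\Delta(\chi), \tag{14}$$

which is the mixed Helmholtz condition.

We next prove (1). Let $\mathcal B^b=E_I\nabla^b\phi^I-2\nabla_aE^{ab}$. The action $\Delta(\chi)$ is invariant under the diffeomorphism generated by $\zeta$. Using (13) and (14), this invariance reads

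$$\delta_\chi\int\sqrt{-g}\,\zeta_b\mathcal B^b=0 .$$

So $\mathcal B^b$ is independent of the scalars, and we may evaluate it at a point where $H^I_{ab}=0$ and $\nabla_{(a}H^I_{bc)}=0$.

At such a point $\mathcal B^b$ is a sum of linear functions of the powers $R^j\in\mathcal A_{2j}$. This is clear for $E_I\nabla^b\phi^I$, and for terms in which $\nabla_a$ acts on $\phi$ or $p$. Terms in $\nabla_aR$ vanish by (4). The remaining terms have the form $T_I\big((e^a\odot\zeta)\,\nabla_aH^I\,R^j\big)$, where $e^a$ is a coframe and

$$\nabla_aH^I_{bc}=\tfrac13(R_{abcd}+R_{acbd})\,p^{Id}.$$

For $R=AA$ the right side equals $-2(Ap^I)_aA_{bc}$ plus a totally symmetric tensor, which drops out by (4). Let $\sigma^I$ be the derivation of $\mathcal A$ induced by $k\mapsto(k\cdot p^I)\zeta$. Then

$$(e^a\odot\zeta)\,\nabla_aH^I=-\tfrac12\,\sigma^I(R).$$

This holds for all $R$, since the squares $AA$ span $\mathcal A_2$. The remaining terms are therefore multiples of $T_I\big(\sigma^I(R^{j+1})\big)$, as claimed.

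Since $\mathcal B^b$ does not depend on $p$, the coefficient of $R^j$ is a Lorentz invariant element of $V^*\otimes Y_{2j}$. This module contains only the shapes $(3,2^{2j-1})$ and $(2^{2j},1)$. Neither has an invariant, by the parity rule recalled in appendix C. Hence $\mathcal B^b=0$.

It remains to check the metric Helmholtz condition. Let $\Delta_{\rm tot}=\int\sqrt{-g}\,(\chi^IE_I+h_{ab}E^{ab})$. By (13) and (14), its exterior derivative has only a metric component,

$$\int\sqrt{-g}\;h'_{ab}\,(\mathcal Oh)^{ab}.$$

The second order symbol of the linearised $E^{ab}$ is a sum of terms $T(h'k^2h\cdots)$, which are symmetric in $h$ and $h'$. So $\mathcal O$ has order at most one.

The form $\Delta_{\rm tot}$ is diffeomorphism invariant, and by (1) it vanishes on infinitesimal diffeomorphisms. Cartan's formula then gives $\mathcal O(\mathcal L_\zeta g)=0$ for all $\zeta$. The value and first derivatives of $\mathcal L_\zeta g$ at a point are arbitrary, so $\mathcal O=0$. This proves part 1.

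### C. Uniqueness and monodromy

The difference of two completions is a covariant theory whose scalar equations $E_I$ vanish at $R=0$. By Lemma 3 they are polynomial in $p$, so they follow from

$$L=\int_0^1\phi^IE_I[t\phi]\,dt .$$

This Lagrangian is covariant and determinantal, with $T^{(0)}=0$. Its metric equation is second order, because that of $\chi^IE_I$ is. It therefore obeys (7).

At the lowest $j$ present, the coefficients of $L$ are invariant homogeneous solutions, so they have the form (10) with $c=c(\phi)$. Subtracting the corresponding $L_{jnr}$ raises the lowest $j$. After finitely many steps nothing is left.

We are left with a theory that has $E_I=0$. By the mixed Helmholtz condition, its $E^{ab}$ is independent of the scalars. By Lemma 2 it is then given by invariants in $Y_{2j+1}$, so $h_{ab}E^{ab}=\sum_jc_j\langle hR^j\rangle$ with constant $c_j$. These are the Lovelock tensors [16], which belong to $\mathcal K$. Conversely, every element of $\mathcal K$ is a covariant theory whose scalar equations vanish at $R=0$. This proves part 2.

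Continuing a completion around a loop $\gamma$ gives another completion, so the two differ by some $\mu(\gamma)\in\mathcal K$. Elements of $\mathcal K$ are polynomial in $p$ and hence single valued. It follows that $\mu$ is a homomorphism, that it does not depend on the completion chosen, and that it vanishes exactly when the completions are single valued.

Now take a loop $\Lambda(t)p$ in an orbit, with $\Lambda(0)=1$. Continuation sends a germ $F$ at $p$ to $\Lambda(1)\cdot F$, where $\Lambda(1)$ lies in the stabiliser $G_p$. The map $\Lambda\mapsto\Lambda\cdot F-F$ is a homomorphism from $G_p$ to the vector space $\mathcal K$. It is trivial on the identity component, and $G_p$ has finitely many components, so it vanishes. This proves part 3.

In particular, $\mu=0$ if $P$ is a component of the set on which $X^{IJ}$ lies in a convex open set of non-degenerate matrices. Such a $P$ is a bundle of orbits over a contractible base. Every second order theory near a superfluid, solid or supersolid background therefore has a single valued completion.

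## IV. OBSTRUCTIONS TO COVARIANTIZATION

### A. A multivalued Planck mass

Let $Z=\phi^1+i\phi^2$ and $P=\{(\partial Z)^2\neq0\}$, with $D\geq3$. Consider

$$L_0={\rm Im}\,\frac{(\Box Z)^2-\partial_a\partial_bZ\,\partial^a\partial^bZ}{(\partial Z)^2}. \tag{15}$$

With $\lambda=(1,i)$, its coefficient is $T^{(0)}_{IJ}(y)=2\,{\rm Im}\,[\lambda_I\lambda_J/(\partial Z)^2]\,\langle y\rangle$. This obeys (6), so the flat equations are second order. In fact (15) belongs to the generalised family of [5].

The recursion (7) is solved by $T^{(1)}(y)=-\arg[(\nabla Z)^2]\,\langle y\rangle$, which gives the counter term

$$-\tfrac12\arg\big[(\nabla Z)^2\big]\,R^{ab}{}_{ab}.$$

Along the loop $\partial Z\to e^{i\theta}\partial Z$, $0\le\theta\le2\pi$, this changes by $-2\pi R^{ab}{}_{ab}$. Thus $\mu$ is a non-zero multiple of the Einstein–Hilbert term.

By the theorem, (15) has no single valued second order completion, whatever counter terms are tried. The same holds on any smaller domain containing the loop. The homogeneous configuration $Z=e^{i\omega t}$ traverses it once per period.

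### B. A classical anomaly of the shift symmetry

Take $D=4$ and three scalars $\alpha,\beta,\phi$, with $\phi_a=\nabla_a\phi$ future timelike. This domain is contractible. With $X=\frac12(\nabla\phi)^2$ and $H=H^\phi$, consider

$$L=\alpha\,\Big\langle Q^{\beta\phi}\Big(\frac{H^3}{6X^2}+\frac{HR}{X}\Big)\Big\rangle . \tag{16}$$

By (4), the factor $Q^{\beta\phi}$ does not contribute to the derivatives in (6) and (7). Both conditions then follow from $k\cdot\partial_\phi X^{-1}=-(k\cdot\nabla\phi)X^{-2}$, so (16) has second order equations.

Up to orientation, its action is $\int\alpha\,d\beta\wedge\Pi$, where $\theta^a=\nabla_b\phi^a\,dx^b$ and

$$\Pi=\epsilon_{abcd}\,\phi^a\Big(\frac{\theta^b\theta^c\theta^d}{6X^2}+\frac{\theta^bR^{cd}}{2X}\Big),\qquad d\Pi=-\tfrac14\epsilon_{abcd}R^{ab}R^{cd}\equiv\mathcal G\,{\rm vol}.$$

This is Chern's transgression formula [17], which also underlies the Euler current of [18]. The $\alpha$ and $\beta$ equations are $d\beta\wedge\Pi$ and $-d\alpha\wedge\Pi-\alpha\,d\Pi$. In flat space $d\Pi=0$, and the theory is invariant under constant shifts of all three fields.

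Suppose that some completion were invariant under unit shifts of $\alpha$ and $\beta$. It differs from (16) by an element of $\mathcal K$, whose scalar equations $K_I$ must satisfy

$$K_\beta(\alpha+1,\beta)-K_\beta(\alpha,\beta)=\mathcal G,\qquad K_\alpha(\alpha,\beta+1)=K_\alpha(\alpha,\beta).$$

These identities are polynomial in $p$, so we may evaluate them for constant scalars on de Sitter space. There $K_I$ is the field space gradient of its Lagrangian. Yet its circulation around the unit square in $(\alpha,\beta)$ equals $\mathcal G\neq0$, a contradiction.

Hence no second order completion preserves both shifts. If $\alpha$ and $\beta$ are angles, the flat theory is well defined but has no completion at all.

### C. Two dimensions

For $D=2$, part 1 fails even locally. Take one scalar with timelike gradient, and let the Lagrangian be the rapidity $\vartheta(p)$ of that gradient. A boost shifts $\vartheta$ by a constant, so $E=-\partial_a(\partial\vartheta/\partial p_a)$ is a flat theory.

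The tensor $t^{ab}=p^b\,\partial\vartheta/\partial p_a-\eta^{ab}\vartheta$ obeys $\partial_at^{ab}=-Ep^b$. Its antisymmetric part is constant and its trace is $-2\vartheta$. If a completion existed, (1) would make $C^{ab}=2E^{ab}+t^{(ab)}$ identically conserved in flat space. By Lemma 2,

$$C^{ab}=A^{ab}(\phi,p)+f(\phi,p)\,(H^{ab}-\eta^{ab}\Box\phi).$$

The terms of $\partial_aC^{ab}$ quadratic in $H$ are $-(\partial f/\partial p_b)\det H^a{}_c$, so $f=f(\phi)$. Subtract the conserved tensor $(\partial^a\partial^b-\eta^{ab}\Box)\int f\,d\phi$, and call the remainder $\bar A^{ab}(\phi,p)$. Conservation makes $\partial\bar A^{ab}/\partial p_c$ antisymmetric in $a,c$. It is also symmetric in $a,b$, so it vanishes.

At $H=0$, the trace $E^a{}_a$ is therefore $\vartheta$ plus a polynomial in $p$. The boost variation of a polynomial has no constant term, so it cannot cancel that of $\vartheta$. This contradicts covariance.

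## V. DISCUSSION

For any $N$ and any $D\ge3$, restriction to flat space gives an exact sequence

$$0\to\mathcal K\to\{\text{covariant theories}\}\to\{\text{flat theories}\}\xrightarrow{\ \mu\ }{\rm Hom}(\pi_1(P),\mathcal K).$$

The strategy of [3,5], which is to classify in flat space and then covariantise, is therefore valid with two amendments. One must add $\mathcal K$, and one must impose $\mu=0$.

For one scalar in four dimensions, the Fab Four [19] are $L_{100}$, $L_{101}$, $L_{111}$ and $L_{200}$. The double dual Riemann term, used in [6] to disprove the conjecture of [5], is $L_{102}$. The space $\mathcal K$ consists of all theories whose scalar equations hold identically in flat space. It is thus a natural starting point for a study of multi-field self-tuning.

Two questions are not settled here. We have not listed the flat theories in terms of free functions. Also, although our completions always have a local action, we have exhibited a manifestly covariant Lagrangian only when the flat Lagrangian is invariant and determinantal. That case includes all the families of [5,7,9].

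## APPENDIX: CANCELLATION OF HIGHER ORDER TERMS

Let $\Phi^A$ denote all the fields. Shifting $\partial^2\phi^I$ by a symmetric tensor $A$ shifts $H^I$ by $A$. Shifting $\partial^2g$ by $A\otimes h$ shifts $R$ by $-\frac12Ah$. Nothing else changes in either case.

### A. Proof of Lemma 1

Let $\mathsf L=\sqrt{-g}\,L$. By (4), its second derivative along $\delta\Phi^A_{,ab}=(k\odot l)_{ab}$ and $\delta\Phi^B_{,ab}=k_ak_b$ vanishes. Hence the total divergence $D_b(\partial\mathsf L/\partial\Phi^A_{,ab})$ is second order. The only higher order terms in the Euler–Lagrange expression are then

$$\Phi^B_{,abc}\left(\frac{\partial^2\mathsf L}{\partial\Phi^A_{,ab}\,\partial\Phi^B_{,c}}-\frac{\partial^2\mathsf L}{\partial\Phi^B_{,ab}\,\partial\Phi^A_{,c}}\right).$$

We must require the bracket to vanish when contracted with $k_ak_bk_c$. By covariance we may do this at the origin of normal coordinates.

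There, shifting $\partial g$ by $k\otimes h$ leaves $R$ unchanged to first order, and gives

$$\delta H^L=\tfrac12(k\cdot p^L)\,h-k\odot(hp^L).$$

The last term drops out by (4), since a factor $k^2$ is always present. There are three cases.

- For two scalars, the condition is (6).
- For the scalar $\phi^I$ and a metric polarisation $h$, the bracket is proportional to
$$k\cdot\partial_IT^{(j+1)}_{K\dots}(k^2hy)+(k\cdot p^L)\,T^{(j)}_{ILK\dots}(k^2hy),$$
where $y$ is a product of Hessians and curvatures. The products $hy$ span their degree in $\mathcal A$, so this is (7).
- For two metric polarisations, both terms are the same multiple of $(k\cdot p^L)\,T^{(j+1)}_{LK\dots}(k^2hh'y)$, and they cancel.

### B. Proof of Lemma 2

This is Horndeski's "property S" argument [1,10]; see also [20]. With $\mathsf E_A=\sqrt{-g}\,E_A$, the Helmholtz conditions include

$$\frac{\partial\mathsf E_A}{\partial\Phi^B_{,ab}}=\frac{\partial\mathsf E_B}{\partial\Phi^A_{,ab}},\qquad\frac{\partial\mathsf E_A}{\partial\Phi^B_{,a}}+\frac{\partial\mathsf E_B}{\partial\Phi^A_{,a}}=2D_b\frac{\partial\mathsf E_A}{\partial\Phi^B_{,ab}}.$$

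Third derivatives must cancel in the second relation. So the second derivative of $\mathsf E_A$ along $\delta\Phi^B_{,ab}=(k\odot l)_{ab}$ and $\delta\Phi^C_{,ab}=k_ak_b$ vanishes.

Differentiate $E_I$ $n$ times along directions $\delta H=k_i^2$ and $j$ times along directions $\delta R=k_i^2k_{i'}^2$. The result is quadratic in each of $m=n+2j$ covectors. It is invariant under adding a multiple of one covector to another. For covectors in different factors this is the identity just found, and within one curvature factor it is (4). The result therefore lies in $Y_m$ and vanishes for $m>D$. Taylor expansion gives (5).

For $h_{ab}E^{ab}$, put $h=k_0^2$. By the first Helmholtz relation, the derivative along $\delta\Phi^B_{,ab}=k_ak_b$ is a derivative of $E_B$ along $\delta R=-\frac12k^2h$. This vanishes for $h=k\odot l$, which gives invariance under $k_0\to k_0+tk_i$. The reverse shift is then also a symmetry, since an $SL(2)$ highest weight vector of weight zero is invariant. So $h$ enters as one more factor.

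Finally, the equations of the Lagrangian $\chi^IE_I$ are $E_I$ and, by self-adjointness, the linearised field equations. These are second order, so Lemma 1 gives (6) and (7). The flat case is the same with the metric omitted.

### C. The BGG lemma

Consider the Grassmannian of $GL(D+N)$ with Levi factor $GL(D)\times GL(N)$, and the module of highest weight $(2^{D-m},0^{m+N})$, where $2\le m\le D$. By [14,15], its BGG resolution begins with the weights

$$(2^{D-m},0^m\,|\,0)\to(2^{D-m},0^{m-1},-1\,|\,1)\to(2^{D-m},0^{m-1},-2\,|\,1,1)\oplus(2^{D-m},0^{m-2},-1,-1\,|\,2).$$

Trailing zeros are omitted, and the term with $(1,1)$ is absent if $N=1$. Up to duality and determinant factors, this is

$$Y_m\to S_{(3,2^{m-1})}\otimes\mathbb R^N\to\big(S_{(4,2^{m-1})}\otimes\Lambda^2\mathbb R^N\big)\oplus\big(S_{(3,3,2^{m-2})}\otimes{\rm Sym}^2\mathbb R^N\big).$$

In the affine chart each operator is first order with constant coefficients. By Pieri's rule it is the unique equivariant projection of $\partial/\partial p$, up to scale.

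Realise $S_\lambda$ as the polynomials of degree $\lambda_i$ in $k_i$ that are invariant under $k_i\to k_i+tk_{i'}$ for $i'<i$. The first projection is then the left side of (8). The part of (9) symmetric in $I,J$ is the $(3,3,2^{m-2})$ projection. The antisymmetric part is the polarisation of the $(4,2^{m-1})$ projection. The splitting operators of [14] reduce (8) to integrating a closed vector valued one-form, which gives the statement on solvability.

The kernel $\mathcal W_m$ consists of the quadratic forms in

$$k_1\wedge\dots\wedge k_m\wedge(\varepsilon^1-p^1)\wedge\dots\wedge(\varepsilon^N-p^N),$$

where $\varepsilon^I$ is a basis of $\mathbb R^N$. It decomposes as $\bigoplus_\lambda S_\lambda V^*\otimes S_{\lambda^c}(\mathbb R^N)^*$, with $\lambda^c$ the complement of $\lambda$ in the rectangle $(2^{m+N})$.

We use the classical parity rule: $S_\lambda V^*$ has a Lorentz invariant if and only if its $D$ row lengths have equal parity, and the invariant is then unique up to scale. The shape $(1^D)$ is excluded, because its complement has more than $N$ rows. The shapes left are $\lambda=(2^{m+r})$ with $0\le r\le\min(N,D-m)$, each giving one irreducible $GL(N)$ module.

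The expressions (10) solve the homogeneous system by (4). For each such $r$ they include the non-zero Gram determinant of $k_1,\dots,k_m,p^1,\dots,p^r$. They therefore fill these modules.
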